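\documentclass[twocolumn,letter]{jpsj2}
\usepackage{amsmath,amssymb}
\title{A Purely Electronic First-Order Orbital Transition in the Three-Band Hubbard Chain for VO$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}
\recdate{}

\abst{
The three-band Hubbard chain introduced by Tanaka for VO$_2$ is studied in the limit of infinite length. In a strong-coupling range with all interactions finite, it is proved that the orbital occupation jumps as a function of the crystal field, without any coupling to the lattice. At the jump the spin correlation changes from ferromagnetic to antiferromagnetic, the density of $S=1$ doubly occupied sites collapses, and that of $S=0$ doubly occupied sites rises. The position and size of the jump are obtained with asymptotically exact constants. The continuous change anticipated from the six-site cluster therefore does not occur in this range, and both phases have a charge gap. The main step is a proof that an interface between the two phases costs energy, which requires no spin gap. The range covers the hopping ratios adopted for VO$_2$, but is not shown to reach the interaction strengths of the material.
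}
\kword{VO$_2$, three-band Hubbard model, crystal field, exchange interaction, first-order transition, rigorous results}

\begin{document}
\maketitle

Vanadium dioxide turns from a rutile metal into a monoclinic insulator on cooling through 340~K\cite{Imada}. Its V ions carry one $3d$ electron each and are lined up along the rutile $c$-axis. Three $t_{2g}$ orbitals are available to this electron: $\sigma$, which points along the chain, and $\pi1$ and $\pi2$. The monoclinic distortion raises the $\pi$ levels above the $\sigma$ level by an amount $D$.

The transition has long been discussed in Peierls\cite{Goodenough} and Mott-Hubbard\cite{Mott} terms. Tanaka\cite{Tanaka} proposed that the growth of $D$ switches the doubly occupied sites from $S=1$ to $S=0$ and thereby quenches the charge fluctuation. His evidence came from a six-site ring. It showed intermediate orbital occupations, and he expected the change with $D$ to become continuous in the infinite chain. A first-order transition was obtained by adding an elastic energy. Orbital switching was later observed by x-ray absorption\cite{Haverkort}, and dynamical mean-field theory has been applied both to VO$_2$\cite{Biermann,Grandi} and to quarter-filled models in a crystal field\cite{Poteryaev,Florez}. First-order transitions driven by Hund's coupling have been found numerically in related chains\cite{Miyashita,Xavier}. To our knowledge, the order of the transition in $D$ has not been established. The standard rigorous theory of first-order transitions\cite{Pirogov} perturbs around gapped classical states, and does not apply to competing isotropic magnets.

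In this letter we prove that, at strong coupling, the switching is a true discontinuity of the infinite chain and is produced by the electrons alone.

We take Tanaka's Hamiltonian on an open chain of $L$ sites,
\begin{equation}
H=D\sum_x n_x+\sum_b T_b+H_{\rm int}-\frac u2(N-L).
\end{equation}
Here $n_x$ counts the $\pi$ electrons at site $x$, $N=\sum_xN_x$ counts all electrons, and
\[
T_b=\sum_{m,s}V_m\,(a^\dagger_{b,m,s}a_{b+1,m,s}+{\rm h.c.})
\]
is the hopping on the bond $b=(b,b+1)$. The on-site term $H_{\rm int}$ is the full Coulomb and exchange interaction with $U=U'+2J$, including spin flip and pair hopping. Its two-electron levels are $u=U'-J>0$ for the triplets, $U+2J$ for the singlet $\sum_m|mm\rangle$, and $U-J$ for the other singlets. At fixed $N$, $H$ differs from the form in ref.~\citen{Tanaka} by a constant and by the boundary condition, which does not affect the energy per site.

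Put $t=|V_\sigma|$ and $t'=\max(|V_{\pi1}|,|V_{\pi2}|)$, and assume $0<t'\le t$. The values in ref.~\citen{Tanaka} are $t=0.25$~eV and $t'=0.22$~eV. Define
\begin{gather*}
w=\frac{2tt'}{u},\qquad D_1=\frac{2(t+t')^2}{u},\\
\epsilon=\frac{4t^2}{3}\Big(\frac{2}{U-J}+\frac1{U+2J}\Big),\qquad
n_*=\Big(\frac{3\epsilon\ln2}{2\pi^2w}\Big)^{1/3},
\end{gather*}
and $\epsilon'=-\partial\epsilon/\partial U$ at fixed $J$. The crystal field is measured by $y$, where
\[
D=D_1-\nu,\qquad \nu=\pi^2wn_*^2y^2 .
\]
Let $n_\pi$ be the number of $\pi$ electrons per site. Let $q$ be the mean probability that two neighboring sites are singly occupied and form a singlet. Let $d_S$ be the density of doubly occupied sites of spin $S$.

\medskip\noindent
\textit{Theorem.} Fix the ratios of the $V_m$ and $0<\eta<1/10$. Take $u/J$ sufficiently small, and then $t/u$ sufficiently small. There is a number $y_c$ with $|y_c-1|\le\eta$ such that, for ground states with $N=L$, all limit points as $L\to\infty$ satisfy
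\begin{align}
|n_\pi/n_*-y|&\le\eta, & q&\le\eta & &(y_c<y<2),\label{hs}\\
n_\pi/n_*&\le\eta, & |q-\ln2|&\le\eta & &(0<y<y_c).\label{ls}
\end{align}
In both cases
\begin{equation}
|ud_1-D_1n_\pi|\le\eta D_1n_*,\qquad |d_0-\epsilon'q|\le\eta\epsilon'.\label{dbl}
\end{equation}
For every $D\ge0$ and every $L$, the charge gap at $N=L$ is at least $u-Ct$, where $C$ is a constant.
\medskip

Thus $n_\pi$ jumps by $n_*[1+O(\eta)]$, where
\[
n_*^3\simeq\frac{6\ln2}{5\pi^2}\,\frac{t}{t'}\,\frac{U'-J}{J}.
\]
As $D$ increases through the transition, $d_1$ falls and $d_0$ rises, each by a factor at least of order $1/\eta$. Since $\epsilon'\ll D_1n_*/u$, the total double occupancy also falls by such a factor.

The value of $n_*$ has a simple origin. A $\pi$ electron among $\sigma$ electrons moves with amplitude $w$ across triplet bonds. In a ferromagnet the $\pi$ electrons form a spinless Fermi gas of energy $-\frac23\pi^2wn_\pi^3$ per site. The pure $\sigma$ antiferromagnet has energy $-\epsilon\ln2$, and the two are equal at $n_\pi=n_*$. Such comparisons are familiar from the theory of electronic phase separation\cite{Visscher}. They do not prove a jump, because states with long alternating domains have the same leading energy and could interpolate continuously. We exclude these states by showing that an interface has positive energy relative to the exact, unknown bulk energy.

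From now on $w=1$, $\lambda=t/u$ and $\ell=\epsilon^{-1/3}$. Then $t^2/u=t/2t'\ge1/2$, $D_1\ge4$, $\epsilon$ is of order $u/J$, and $\nu\le C\ell^{-2}$. Constants $C,c>0$ depend only on the hopping ratios, unless they carry subscripts. The proof uses a small number $a$, an even block length $M$ and a large number $r_0$ of blocks. The parameters are chosen in the order
\[
\eta,\quad a,\quad M,\quad \epsilon,\quad r_0,\quad \lambda,\quad L .
\]
The symbol $o(\cdot)$ refers to $\epsilon\to0$ at fixed $M$. Constants in $O(\lambda)$ may depend on everything chosen before $\lambda$. These estimates are uniform in $0\le y\le2$.

Let $E(L)$ be the lowest eigenvalue of $H$ over all $N$. It is subadditive, and cutting a bond changes it by at most $Ct$. Hence
\[
E(L)=\omega L+B(L),\qquad 0\le B(L)\le Ct,
\]
with $\omega$ concave in $D$. Put $B_\infty=\liminf B(L)$. The \textit{excess} of a state is its energy minus $E(L)$.

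Let $p_x$ be the probability that $N_x\ne1$. For any interval $I$,
\begin{equation}
u\sum_{x\in I}p_x\le C(\text{excess}+|I|).\label{loc}
\end{equation}
Indeed, every on-site pair costs at least $u$, so the on-site energy is at least $u(N_x-1)^2/2$. A hopping term touching $x$ has $|\langle T_b\rangle|\le Ct\sqrt{p_x}\le up_x/8+C$. The terms outside $I$ sum to at least $E(L)$, since $I$ can be filled with $\sigma$ electrons at no cost.

We first show that an interface can be confined to a bounded region at small cost. A \textit{window} is a set of consecutive indices whose size is a power of two.

\medskip\noindent
\textit{Lemma 1.} Let $\xi_j$ be commuting projectors that conserve $N$, and let $\psi_\xi$ be the components of $\psi$ in their joint eigenspaces. Suppose that $H-\sum_jT^{(j)}$ commutes with them, where $T^{(j)}$ can change only $\xi_j$ and $\xi_{j+1}$. Suppose that, for every window $W$ and every state of excess at most $X$,
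\begin{equation}
\sum_{j\ {\rm touching}\ W}\ \sum_{\xi\ne\xi'}|\langle\psi_\xi|T^{(j)}|\psi_{\xi'}\rangle|\le\tau|W| .\label{tau}
\end{equation}
Let $r_0\ge Ca^{-4}$ be a power of two. Consider a state in which the mean of $\xi_j$ over a window of size at least $r_0$ lies in $[2a,1-2a]$ with certainty. Then there is a state with the same $N$ in which the mean over a subwindow of size $r_0$ lies in $[a,1-a]$ with certainty. Its excess is larger by at most $C\tau r_0^{-1/4}$, provided that this total stays below $X$.

\textit{Proof.} Suppose that the mean over a window of size $2r$ lies in $[a',1-a']$, and put $\delta=r^{-1/4}$. Take at most $C/\delta$ subwindows of size $r$, running from the left half to the right half in steps of at most $\delta r$. Successive means $\bar\xi_i$ differ by at most $\delta$, and the first and last average to the original mean. One of them therefore lies in $[a'-\delta,1-a'+\delta]$.

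Let $\chi$ equal 1 on this interval and fall linearly to 0 over a further distance $\delta$. Put
\[
g_i=\chi(\bar\xi_i)\Big/\Big[\sum_k\chi(\bar\xi_k)^2\Big]^{1/2}.
\]
The denominator is at least 1 on the support of $\psi$. If $\xi$ and $\xi'$ in this support differ in at most two places, then
\[
\Gamma(\xi,\xi')=\sum_i[g_i(\xi)-g_i(\xi')]^2\le\frac{C}{\delta(r\delta)^2}=Cr^{-5/4}.
\]
The IMS localization identity\cite{Simon} reads
\begin{equation}
\sum_i\langle g_iHg_i\rangle-\langle H\rangle
=-\frac12\sum_{\xi,\xi'}\Gamma(\xi,\xi')\langle\psi_\xi|H|\psi_{\xi'}\rangle .\label{ims}
\end{equation}
By eq.~(\ref{tau}), one of the normalized states $g_i\psi$ has energy at most $\langle H\rangle+C\tau r^{-1/4}$. It satisfies the hypothesis at size $r$, with $a'-2\delta$ in place of $a'$. Repeating down to $r_0$ and summing the two geometric series proves the lemma. $\square$
\medskip

The charge gap follows at once. For $N\ne L$, let $\xi_x=1$ when $(N-L)\sum_{z\le x}(N_z-1)>0$, and $\xi_x=0$ otherwise. Extend this by 0 for $x\le0$ and by 1 for $x\ge L$. The mean over a very long window centered at 0 is close to $1/2$. Lemma 1 applies with $a=1/8$, $\tau=Ct$, $X=\infty$ and an absolute constant $r_0$. At cost $Ct$ it gives a state in which one of $r_0$ specified sites is certainly not singly occupied. Removing these sites as in the proof of eq.~(\ref{loc}) shows that the excess is at least $u/2-Ct$.

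This proves the gap, and shows that the ground states of $H$ have $N=L$. A gap bound for the single-band model on arbitrary graphs was recently obtained by Grover\cite{Grover} by a different method.

We next pass to superexchange, but only on a bounded part of the chain, so that no extensive error arises. For two singly occupied sites, the Kugel-Khomskii interaction\cite{KK} is
\begin{equation}
-(1-Q_b)h_b-Q_bk_b=-h_b+Q_bv_b,\label{ex}
\end{equation}
where $Q_b$ projects on the spin singlet and $v_b=h_b-k_b$. The orbital operators are
\begin{gather*}
uh_b|mm'\rangle=(V_m^2+V_{m'}^2)|mm'\rangle-2V_mV_{m'}|m'm\rangle,\\
k_b=2\sum_{x=b,b+1}V^{(x)}\Lambda V^{(x)} .
\end{gather*}
Here $V^{(x)}$ multiplies orbital $m$ at $x$ by $V_m$. The operator $\Lambda$ is the inverse singlet energy on symmetric orbital pairs and vanishes on antisymmetric ones. We have $h_b\ge0$, $0\le k_b\le3\epsilon/2$ and $\langle\sigma\sigma|k_b|\sigma\sigma\rangle=\epsilon$. These operators are set to zero unless both sites are singly occupied.

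Let $Z$ be an interval of bonds whose length is bounded independently of $\lambda$ and $L$. Let $H_Z$ be $H$ with $T_b$ replaced by eq.~(\ref{ex}) for $b\in Z$. It conserves $N_x$ at the sites touched by no remaining hopping term. Its restriction to $N_x=1$ at these sites is called a \textit{hybrid chain}.

\medskip\noindent
\textit{Lemma 2.} A hybrid chain has energy at least $E(L)-O(\lambda)$. Every state of excess at most 1 lies within $O(\lambda)$ of a state of the hybrid chain whose energy is larger by at most $O(\lambda)$.

\textit{Proof.} Let $\Pi_b$ project on single occupation of both sites of $b$, and let $H_{\rm at}$ be their on-site energy without the crystal field. Put
\[
A=\sum_{b\in Z}(H_{\rm at}^{-1}T_b\Pi_b-{\rm h.c.}),\quad
T'=\sum_{b\in Z}(T_b\Pi_b+\Pi_bT_b).
\]
Then $A=O(\lambda)$, $T_b=O(\lambda^{-1})$ and $H_{\rm at}=O(\lambda^{-2})$. Taylor expansion gives
\[
e^AHe^{-A}=H-T'+\Big[A,\sum_bT_b-\tfrac12T'\Big]+O(\lambda).
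\]
The commutator is bounded. Its compression to single occupation near $Z$ is the sum of eq.~(\ref{ex}) over $Z$, since hops on two different bonds cannot restore the charges.

Suppose that $p_x=O(\lambda^2)$ near $Z$, a property preserved by $e^{\pm A}$. The leftover hopping $(1-\Pi_b)T_b(1-\Pi_b)$ then has expectation $O(\lambda)$. So the energy of $\psi$ under $H$ and that of $e^A\psi$ under $H_Z$ agree within $O(\lambda)$.

The condition on $p_x$ follows from eq.~(\ref{loc}), whose proof also applies to the ground state of $H_Z$. This gives the first assertion. For the second, project $e^A\psi$ on the hybrid sector. The discarded part has weight $O(\lambda^2)$ and energy at least $E(L)-O(\lambda)$. $\square$
\medskip

In particular, $\omega\le E(2)/2\le-\epsilon/2+O(\lambda)$. Define
\[
G_b^0=\tfrac12D_1(n_b+n_{b+1})-h_b,\qquad G_b=G_b^0+Q_bh_b .
\]
The exchange part of a hybrid chain is
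\[
\sum_b(G_b-Q_bk_b)-\nu\sum_xn_x ,
\]
with an extra $D_1n_x/2$ at each end. A bond on which $Q_bv_b$ has been omitted is called \textit{spinless}, and contributes $G_b^0$.

With one $\pi$ electron on the bond, $G_b$ and $G_b^0$ have diagonal elements at least 1 and off-diagonal elements of modulus at most 1. With two, they are at least $D_1-4t'^2/u\ge D_1/2\ge2$. Let $f(\mathcal X)$ be the norm of the component of a vector with $\pi$ electrons on the set $\mathcal X$. It follows that $\langle G_b\rangle\ge\langle G_b^0\rangle\ge\kappa_b$, where
\begin{equation}
\kappa_b=\sum[f(\mathcal X)-f(\mathcal X')]^2+2\langle n_bn_{b+1}\rangle\label{kap}
\end{equation}
and the sum is over pairs related by one hop across $b$. The sum of the $\kappa_b$ is the energy of the wave function $f$ for free spinless fermions with the Neumann lattice Laplacian.

We can now determine the bulk properties to leading order. Divide the chain into blocks of $M$ sites. A block is \textit{polarized} if its sites are singly occupied and its spin is maximal. Henceforth $1-\xi_j$ is the projector on polarization of block $j$.

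\medskip\noindent
\textit{Lemma 3.} In a state of excess at most 1, take averages over $\lceil\epsilon^{-2}\rceil$ consecutive blocks, and let $P$ be the mean fraction of polarized blocks. Each of
\begin{gather*}
|n_\pi/n_*-Py|,\qquad |q-(1-P)\ln2|,\\
P(1-y^3)_++(1-P)(y^3-1)_+
\end{gather*}
is at most $CM^{-1/3}$. The mean $\bar G$ of $G_b$ is at most $C\epsilon$.

\textit{Proof.} Use Lemma 2 with $Z$ covering these blocks. Replacing their state affects only two other bonds. Their energy per site is therefore within $o(\epsilon)$ of the lowest possible one.

The all-$\sigma$ Heisenberg ground state has energy $-\epsilon\ln2$ per site\cite{Yang}. A fully polarized Fermi sea in the orbital with $|V_m|=t'$ has energy $\Omega(\nu)+o(\epsilon)$, where
\begin{align*}
\Omega(\nu)&=\int_0^\pi\frac{dk}{\pi}\min(0,2-2\cos k-\nu)\\
&=-y^3\epsilon\ln2+o(\epsilon).
\end{align*}
Here the sign of the hopping is removed by a gauge transformation, and the nearest-neighbor repulsion contributes $O(\ell^{-4})$. Consequently
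\begin{equation}
\bar G-\nu n_\pi-\overline{\langle Qk\rangle}\le-\max(1,y^3)\,\epsilon\ln2+o(\epsilon).\label{up}
\end{equation}

For a lower bound, consider a vector annihilated by all $G_b$ inside a block. By eq.~(\ref{kap}) it cannot contain two $\pi$ electrons, since they could be moved next to each other. If it contains one, its spin function is independent of the position of that electron up to sign, and is annihilated by every $Q_b$. The block is then polarized. Since the dimension is finite, $\sum G_b\ge c_M\xi_j\sum n_x$ within block $j$. With $\theta=\ell^{-1/2}$ we obtain
\[
\sum_bG_b\ge(1-\theta)\sum_bG_b^0+\theta c_M\sum_j\xi_j\sum_{x\in j}n_x .
\]
The right side conserves all $\xi_j$. By eq.~(\ref{kap}) it is bounded below by free fermions with potential $\theta c_M$ on the unpolarized blocks.

Drop the bonds that touch no polarized block. Consider a maximal polarized run of $g$ sites together with its two neighbors. Extend a one-particle function linearly to zero over $g'=\lceil1/\theta c_M\rceil$ steps on each side. The added kinetic energy is at most the potential energy. By the min-max principle, the $i$th level is at least
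\[
(1-\theta)\Big(2-2\cos\frac{\pi i}{g+2g'+1}\Big).
\]

Let $\nu'$ correspond to any $y'\in[0,3]$. A level lies below $\nu'$ only if $g\ge c\ell\gg g'$. Comparing the sum over levels with the integral, the run contributes at least $g[\Omega(\nu')-o(\epsilon)]$ at chemical potential $\nu'$. Runs at the two ends of the interval cost a further constant. Hence
\begin{equation}
\bar G-\nu'n_\pi\ge-Py'^3\epsilon\ln2-o(\epsilon).\label{low}
\end{equation}

Equations (\ref{up}) and (\ref{low}) with $y'=3$ give $n_\pi\le C/\ell$ and $\bar G\le C\epsilon$. Thus $\overline{\langle Qk\rangle}=\epsilon q+O(\epsilon\sqrt{n_\pi})$, and
\begin{equation}
\frac32(y'^2-y^2)\frac{n_\pi}{n_*}\le Py'^3+\frac q{\ln2}-\max(1,y^3)+o(1).\label{sc}
\end{equation}
Within a block, $\sum Q_b\le\xi_jM\ln2$ by superadditivity, so $q\le(1-P)\ln2+1/M$. Taking $y'=y$ in eq.~(\ref{sc}) now bounds the second and third quantities of the lemma by $C/M$. The right side of eq.~(\ref{sc}) is also at most $P(y'^3-y^3)+C/M$. Taking $y'=y\pm M^{-1/3}$ bounds the first quantity; the lower sign is not needed if $y<M^{-1/3}$. $\square$
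\medskip

Lemma 3 permits any mixture of the two phases near $y=1$. To exclude mixtures, we need the fact that $\pi$ electrons avoid the end of a chain.

\medskip\noindent
\textit{Lemma 4.} Consider a hybrid chain in which some exchange bonds may be spinless. Suppose that its first $\lceil\ell^2\rceil+1$ bonds, or all of them if it is shorter, are exchange or spinless bonds. In a ground state, for $x<x'\le\ell^{1/2}$,
\[
\langle n_x\rangle\le Cx^2\epsilon,\qquad
\langle n_xn_{x'}\rangle\le C(xx')^2\epsilon^{4/3}.
\]
The form of the more distant terms is irrelevant.

\textit{Proof.} We use a lattice form of the Schr\"odinger inequality for the density\cite{HO}. Put $\phi_x=\langle n_x\rangle^{1/2}$, with $\phi_x=0$ outside the chain. Let $c_{xm}=|\sigma\rangle\langle m|$ for the two $\pi$ orbitals at $x$. For the bond joining $x$ to a neighbor $z$, with $G=G_b$ or $G_b^0$ as appropriate, define
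\[
\gamma_{xz}=\Big\langle\tfrac12\{n_x,G\}-\sum_mc_{xm}^\dagger Gc_{xm}\Big\rangle .
\]
At an end of the chain, the missing bond is assigned $\gamma=D_1\phi_x^2/2$ and $\kappa=0$. Since $c_{xm}$ cannot lower the energy,
\begin{equation}
\gamma_{x,x-1}+\gamma_{x,x+1}\le\nu\phi_x^2+C\epsilon\phi_x .\label{gs}
\end{equation}

The part of $\gamma_{xz}$ with one $\pi$ electron is at least $\sum f(\mathcal X)[f(\mathcal X)-f(\mathcal X')]$, where $\mathcal X$ has that electron at $x$. The part with two is at least $\frac12\langle n_xn_z\rangle$. To see this for a triplet or a spinless bond, note that $G\ge D_1/2$ while the subtracted term is at most $D_1/2-t^2/u$. For a singlet the two values are $D_1$ and $D_1/2$. Therefore
\begin{gather}
\gamma_{xz}\ge\tfrac14\kappa_b+\tfrac12(\phi_x^2-\phi_z^2),\label{g1}\\
\gamma_{xz}\ge\phi_x^2-\phi_x\phi_z .\label{g2}
\end{gather}

Insert eq.~(\ref{g1}) in eq.~(\ref{gs}), multiply by $e^{-x/\ell}$, and sum by parts over $x\le\ell^2$. With $\mathcal N=\sum e^{-x/\ell}\phi_x^2$, this gives
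\[
\sum_be^{-b/\ell}\kappa_b\le C\ell^{-2}(\mathcal N+1).
\]
On an interval of at most $\ell/\beta$ sites, all Neumann levels but one exceed $\beta^2/\ell^2$. By the Pauli principle, the left side is thus at least $c\beta^2\ell^{-2}(\mathcal N-C\beta)$. Choosing $\beta$ to be a large constant yields $\mathcal N\le C$. For a small constant $c$, there is then a site $x_1\in[c\ell,2c\ell]$ with $\phi_{x_1}\le C\ell^{-1/2}$.

Equations (\ref{gs}) and (\ref{g2}) give $-\Delta\phi\le\nu\phi+C\epsilon$, where $\Delta$ is the lattice Laplacian. By the maximum principle on $[0,x_1]$,
\[
\phi_x\le\frac{x}{x_1}\phi_{x_1}+\frac{x(x_1-x)}2(\nu\max\phi+C\epsilon).
\]
For small $c$ this first gives $\max\phi\le C\ell^{-1/2}$, and then $\phi_x\le Cx\ell^{-3/2}$. This is the first bound.

Now put $\Phi(x,x')=\langle n_xn_{x'}\rangle^{1/2}$ for $x<x'$, and $\Phi(x,x)=0$. Use the ground-state condition for $c_{xm}c_{x'm'}$. On a bond containing only $x$, apply eq.~(\ref{g2}) to the vector $n_{x'}\psi$, and likewise with the sites exchanged. A bond containing both contributes at least $2\Phi^2$. Thus $-\Delta\Phi\le2\nu\Phi+C\epsilon$ for the two-dimensional Laplacian.

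For $x'\le x_2=\lceil\ell^{1/2}\rceil$, the right side is at most $C\epsilon$, because $\Phi\le\phi_x$. The maximum principle on this triangle gives
\[
\Phi\le C\ell^{-3/2}xx'/x_2+C\epsilon x(x_2-x)\le Cxx'\ell^{-2},
\]
which is the second bound. $\square$
\medskip

A ferromagnetic end therefore contains almost no $\pi$ electrons and gains no singlet energy. Two such ends can be laid on top of each other, which saves sites at almost no cost. Put $R=\lceil1/\epsilon\rceil$.

\medskip\noindent
\textit{Lemma 5.} Consider a hybrid chain of length $L'$ with $Z$ starting at site 1. Fix the first $R$ or more spins to be up, inside $Z$. Alternatively, let $Z$ cover the whole chain, fix all spins up and assume $L'\ge M$. The lowest energy $E'$ under this constraint satisfies
\begin{equation}
E'\ge\omega L'+\tfrac12B(2L'-M/2)+M\epsilon/10 .\label{edge}
\end{equation}

\textit{Proof.} Bonds between up spins are spinless, so Lemma 4 applies. Choose a ground state in which the number of $\pi$ electrons has a definite parity; this parity is conserved even by pair hopping. Let $\Psi$ be the product of two copies, and let $H^{(2)}$ be the sum of their Hamiltonians.

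Put $M'=M/2$. Let $\Pi$ project on having at most one $\pi$ electron in total on the first $M'+1$ sites of both copies. Then
\[
\langle\Psi|\Pi(H^{(2)}-2E')\Pi|\Psi\rangle=-\langle\Psi|\Pi H^{(2)}(1-\Pi)|\Psi\rangle .
\]
Only the bonds $(M'+1,M'+2)$ contribute on the right, and they conserve the number of $\pi$ electrons. Both vectors in this matrix element must then have at least two such electrons on the first $M'+2$ sites of the two copies. By Lemma 4, the matrix element and $\|(1-\Pi)\Psi\|^2$ are at most $C_M\epsilon^{4/3}$. So $\Pi\Psi$, normalized, has energy $2E'+o(\epsilon)$.

Reflect the second copy and identify its site $x$ with site $M'+1-x$ of the first, for $1\le x\le M'$. The shared sites have spin up and carry the $\pi$ electron of either copy, if there is one. On the range of $\Pi$ with the given parities, this map is an isometry. Indeed, the parities outside the shared sites tell which copy owns that electron.

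We compare matrix elements of the resulting chain with those of $H^{(2)}$ on this range. They agree except when the $\pi$ electron is on site 1 of its own copy, where it has acquired one more bond $-h_b$. The diagonal part of this bond is negative. Its hopping part changes both parities and so leads out of the range. We thus have a state of a hybrid chain of length $2L'-M'$ with energy at most $2E'+o(\epsilon)$.

By Lemma 2, this energy is at least $E(2L'-M')-O(\lambda)$. Since $\omega\le-\epsilon/2+O(\lambda)$, eq.~(\ref{edge}) follows. $\square$
\medskip

The gain $M\epsilon/10$ can be made larger than any fixed multiple of $\epsilon$. It remains to cut the chain at an interface at a cost $C\epsilon$, with $C$ independent of $M$.

\medskip\noindent
\textit{Lemma 6.} Let $M\ge C/a$, and let $L$ be large along a sequence with $B(L)\to B_\infty$. Take a window of at least $r_0$ blocks in the middle third of the chain. No state of excess at most $\epsilon$ has the mean of $\xi_j$ over this window in $[2a,1-2a]$ with certainty.

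\textit{Proof.} Suppose that such a state exists. Let $T^{(j)}$ be the hopping on the bonds starting in block $j$. It has no matrix elements between states that are singly occupied near this block. Its contribution to eq.~(\ref{tau}) is therefore at most
\[
C_Mt\Big(\sum p_x\Big)^{1/2}\le C_M\Big(1+u\sum p_x\Big),
\]
with $x$ in blocks $j$ and $j+1$. By eq.~(\ref{loc}), Lemma 1 applies with $X=1$ and $\tau=C_M$, independently of $\lambda$.

For large $r_0$, we obtain a state of excess at most $2\epsilon$ whose mean over $r_0$ blocks lies in $[a,1-a]$. One of these blocks is polarized with probability at least $a$; label its sites $1,\dots,M$. Pass to a hybrid chain by Lemma 2, with $Z$ large enough for all the constructions below. Their extent is bounded in terms of $M$, $\epsilon$ and $r_0$. Errors $O(\lambda)$ will be suppressed.

\textit{Locating the first singlet.} Neighboring $Q_b$ do not commute, so we search for the first singlet to the right by means of the operators
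\begin{equation}
F_b=\tfrac14Q_bS_{b-2},\qquad S_b=S_{b-1}-F_b\qquad(b\ge1),\label{sh}
\end{equation}
with $S_{-1}=S_0=1$. This is an operator version of the recursion for the independence polynomial used by Shearer\cite{Shearer}.

The operator $S_b$ involves only the spins $1,\dots,b+1$, so $Q_b$ commutes with $S_{b-2}$. By induction, $0\le F_b\le S_{b-2}/4\le S_{b-1}/2$ and $S_{b-1}/2\le S_b\le S_{b-1}$. Hence, for any $Y$, the operators $F_1,\dots,F_Y,S_Y$ are positive and sum to 1. We call the outcome $F_b$ a \textit{stop} at $b$.

For $b\le Y$ we have the identity
\[
Q_bv_b=4F_bv_b+Q_bv_b\sum_{b'\le b-2}F_{b'} .
\]
Use $4v_b\ge h_b-6\epsilon$ in the first term. For $b=Y+1$, use $Q_bS_{b-2}v_b\ge-3\epsilon/2$ instead. Summation gives
\begin{equation}
\begin{split}
\sum_{b\ge1}Q_bv_b\ge{}&\sum_{b=1}^YF_b\Big(h_b+\sum_{b'\ge b+2}Q_{b'}v_{b'}\Big)\\
&+S_Y\sum_{b'\ge Y+2}Q_{b'}v_{b'}-C\epsilon .
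\end{split}\label{stop}
\end{equation}

Make the mirror construction on the sites $0,-1,\dots$, and use $Q_0v_0\ge-C\epsilon$. We obtain
\begin{equation}
H_Z\ge\sum_\alpha\mathcal E_\alpha H_\alpha-C\epsilon ,\label{dec}
\end{equation}
where $\mathcal E_\alpha$ is the product of a left and a right outcome. The operator $H_\alpha$ does not involve the spins on which $\mathcal E_\alpha$ acts. All bonds touching those spins are spinless in $H_\alpha$, except that a bond at which the search stops is absent. The term $h_b$ in eq.~(\ref{stop}) cancels it exactly.

\textit{Probabilities of the outcomes.} Consider disjoint intervals of $\rho$ sites starting at $x_i\ge1$, and let $\Theta_i$ project on their maximal spin. Within each interval $1-\Theta_i\le C_\rho\sum Q_b$, and $S_{x_i-2}Q_b\le2^{\rho+2}F_b$. Therefore
\begin{equation}
\sum_iS_{x_i-2}(1-\Theta_i)\le C_\rho .\label{sum}
\end{equation}

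First take $\rho=R$. By eq.~(\ref{sum}), we can choose $Y\ge Mr_0$ within a bounded range so that
\begin{equation}
\langle S_Y(1-\Theta)\rangle\le\epsilon^2,\label{hor}
\end{equation}
where $\Theta$ refers to the $R$ sites starting at $Y+2$. Choose the left endpoint of the search in the same way.

Next take $\rho=M$. Let $\mathcal E_0$ be the outcome with no stop on either side, and let $\Xi=\sum\xi_j$ over the $r_0$ blocks. By the Schwarz inequality and eq.~(\ref{sum}),
\[
\Xi\mathcal E_0\Xi\le r_0\sum_j\xi_j\mathcal E_0\xi_j\le C_Mr_0 .
\]
Since $\Xi\ge ar_0$ in our state, $\langle\mathcal E_0\rangle\le C_M/(a^2r_0)\le\epsilon$ for large $r_0$.

Finally, $F_b$ with $b<M$ annihilates states in which the starting block is polarized. Call an outcome \textit{good} if it has at least one stop, and no stop at $1\le b<M$. Good outcomes have total probability at least $a-\epsilon\ge a/2$.

\textit{Energies of the outcomes.} The stops divide the chain into pieces of three kinds.

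(i) A piece beyond a stop begins with one spinless bond. Give its first site an arbitrary spin and restore $Q_bv_b\le h_b$. By Lemma 4, this costs at most $C\epsilon$ in its ground state. Its length $L'$ is at least $L/4$, so its energy is at least $\omega L'+B_\infty/2-C\epsilon$.

(ii) A piece between two stops is spinless, and is equivalent to a chain with all spins up. Its energy is at least $\omega L'$. For a good outcome, Lemma 5 adds $M\epsilon/10$.

(iii) If there is just one stop, the remaining piece is spinless from the stop to the end of the search on the other side. There follow the $R$ sites of eq.~(\ref{hor}). We claim that the Hamiltonian of this piece is at least
\begin{equation}
E'-C\epsilon-(C/\epsilon)(1-\Theta),\label{iron}
\end{equation}
where $E'$ is its lowest energy with these $R$ spins up.

On the range of $\Theta$, measure the $R$ spins in the spin coherent states and prepare them in the state found. On average this multiplies the spin vector of each site by $R/(R+2)$\cite{Lieb}. Only the outermost bond changes its energy, by at most $C/R$. A global spin rotation makes the measured direction up, so the energy on this range is at least $E'-C\epsilon$.

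On the range of $1-\Theta$, resetting the spins shows that the energy is at least $E'-CR$. The one bond connecting the two ranges contributes at least $-\epsilon-(C/\epsilon)(1-\Theta)$. This proves eq.~(\ref{iron}).

By eq.~(\ref{hor}), the last term of eq.~(\ref{iron}) costs at most $C\epsilon$ in eq.~(\ref{dec}). Giving the spinless sites up spins and applying Lemma 5, we have $E'\ge\omega L'+B_\infty/2+M\epsilon/10-\epsilon$.

If there is no stop, give the spinless sites up spins and restore the two junction bonds. This shows $H_\alpha\ge E(L)-C$, for an outcome of probability at most $\epsilon$.

Every other outcome has exactly two long pieces, each contributing $B_\infty/2$. Equation (\ref{dec}) thus yields
\[
\langle H_Z\rangle\ge\omega L+B_\infty+(aM/20-C)\epsilon ,
\]
where $C$ does not depend on $a$ or $M$. On the other hand, $\langle H_Z\rangle\le E(L)+2\epsilon\le\omega L+B_\infty+3\epsilon$. This is a contradiction when $aM$ is large. $\square$
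\medskip

\textit{Proof of the theorem.} Let $\omega$ be differentiable at $D$. Take ground states along the sequence of Lemma 6, and a window $W$ covering at least $L/7$ sites in the middle third. Choose three Lipschitz functions of the mean of $\xi_j$ over $W$, whose squares sum to 1 and whose supports lie in
\[
[0,3a],\qquad[2a,1-2a],\qquad[1-3a,1].
\]
By eqs.~(\ref{tau}) and (\ref{ims}), the cost of this partition vanishes as $L\to\infty$. All excesses are nonnegative, so a component of weight at least $1/3$ has excess tending to zero. By Lemma 6 it is not the middle component. It therefore has $P\ge1-3a$ or $P\le3a$ on $W$.

Changing $D$ by $\zeta$ on $W$ alone, the variational principle gives for this component
\[
\zeta\,n_\pi(W)\ge\omega(D+\zeta)-\omega(D)-O(1/L)
\]
for either sign of $\zeta$. Hence $n_\pi(W)\to\omega'(D)$. Average Lemma 3 over $W$ and put $\delta=C(a+M^{-1/3})$. At every point of differentiability, one of the following holds:
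\begin{align*}
|\omega'/n_*-y|\le\delta\quad&\text{and}\quad y\ge1-\delta,\\
\omega'/n_*\le\delta\quad&\text{and}\quad y\le1+\delta .
\end{align*}

These points are dense, and $\omega'$ is nondecreasing in $y$ by concavity. For small $\delta$, the two alternatives are therefore separated by a single point $y_c$, with $|y_c-1|\le\delta$. At every $y\ne y_c$, both one-sided derivatives obey the corresponding bound. All limit points of $n_\pi$ lie between these derivatives, for any sequence of ground states.

Lemma 3, averaged over the whole chain, now forces $P\ge1-C\delta$ for $y>y_c$ and $P\le C\delta$ for $y<y_c$. It then determines $q$. This proves eqs.~(\ref{hs}) and (\ref{ls}) once $C\delta\le\eta$.

For eq.~(\ref{dbl}), write an exact ground state as $e^{-A}\varphi$, with $Z$ as in Lemma 3. The energy of $\varphi$ is within $O(\lambda)$ of the minimum of $H_Z$. Sectors other than the hybrid one lie higher by at least $u/2-C|Z|$, so their weight is $O(\lambda^3)$. Up to $O(\lambda^{3/2})$, the doubly occupied components inside $Z$ are thus those of the mutually orthogonal vectors $-H_{\rm at}^{-1}T_b\Pi_b\varphi$. Squaring and averaging gives, up to negligible errors,
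\begin{align*}
ud_1&=\overline{\langle(1-Q)h\rangle}=D_1n_\pi-\bar G,\\
d_0&=-\overline{\langle Q\,\partial k/\partial U\rangle}=\epsilon'q+O(\epsilon'\sqrt{n_\pi}).
\end{align*}
Since $\bar G\le C\epsilon=o(n_*)$, eq.~(\ref{dbl}) follows. $\square$
\medskip

The role of the lattice can now be stated for the infinite chain. Add the elastic energy $K(D-D_0)^2/2$ per site, with uniform $D$, as in ref.~\citen{Tanaka}. The electronic energy has a kink of size $\Delta n\ge(1-3\eta)n_*$ at the field $D_c$ corresponding to $y_c$. The total energy at $D_c$ then exceeds its average at $D_c\pm\Delta n/2K$ by at least $(\Delta n)^2/8K$. The entropy per site is at most $k_{\rm B}\ln64$, so the free energy is nonconvex in $D$ whenever
\[
k_{\rm B}T\ln64<(\Delta n)^2/8K .
\]
In this range the equilibrium distortion jumps as $D_0$ is varied, however stiff the lattice is.

The theorem has three limitations. It needs small $u/J$ and small $t/u$, and the thresholds are not evaluated. It therefore does not decide continuity at the values $u/J\simeq1.05$ and $t/u\simeq0.37$ adopted for VO$_2$. In the range treated, the high-spin phase has a charge gap, so the collapse of the $S=1$ charge fluctuation is not in itself a metal-insulator transition. Finally, we have not determined which phase is favored by heating.

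In conclusion, the abrupt change of the doubly occupied sites proposed for VO$_2$ has been proved for the infinite three-band Hubbard chain at strong but finite coupling. It is a first-order transition of the electrons themselves, driven by the level splitting against the on-site exchange interaction. The jump in the $\pi$ occupation, the quantity probed by linear dichroism, is asymptotically $(3\epsilon\ln2/2\pi^2w)^{1/3}$.

\begin{thebibliography}{99}
\bibitem{Imada} M. Imada, A. Fujimori and Y. Tokura: Rev. Mod. Phys. \textbf{70} (1998) 1039.
\bibitem{Goodenough} J. B. Goodenough: J. Solid State Chem. \textbf{3} (1971) 490.
\bibitem{Mott} A. Zylbersztejn and N. F. Mott: Phys. Rev. B \textbf{11} (1975) 4383.
\bibitem{Tanaka} A. Tanaka: \textit{A New Scenario on the Metal-Insulator Transition in VO$_2$}, arXiv:cond-mat/0309331.
\bibitem{Haverkort} M. W. Haverkort \textit{et al.}: Phys. Rev. Lett. \textbf{95} (2005) 196404.
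\bibitem{Biermann} S. Biermann, A. Poteryaev, A. I. Lichtenstein and A. Georges: Phys. Rev. Lett. \textbf{94} (2005) 026404.
\bibitem{Grandi} F. Grandi, A. Amaricci and M. Fabrizio: arXiv:1906.10632.
\bibitem{Poteryaev} A. I. Poteryaev, M. Ferrero, A. Georges and O. Parcollet: arXiv:0801.4356.
\bibitem{Florez} D. Florez-Ablan, C. Mejuto-Zaera and M. Capone: arXiv:2611.21021.
\bibitem{Miyashita} S. Miyashita, A. Kawaguchi, N. Kawakami and G. Khaliullin: arXiv:cond-mat/0310223.
\bibitem{Xavier} J. C. Xavier, H. Onishi, T. Hotta and E. Dagotto: arXiv:cond-mat/0507472.
\bibitem{Pirogov} N. Datta, R. Fern\'andez and J. Fr\"ohlich: J. Stat. Phys. \textbf{84} (1996) 455; C. Borgs, R. Koteck\'y and D. Ueltschi: Commun. Math. Phys. \textbf{181} (1996) 409.
\bibitem{Visscher} P. B. Visscher: Phys. Rev. B \textbf{10} (1974) 943; E. Dagotto, T. Hotta and A. Moreo: Phys. Rep. \textbf{344} (2001) 1.
\bibitem{Simon} B. Simon: Ann. Inst. H. Poincar\'e A \textbf{38} (1983) 295.
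\bibitem{Grover} T. Grover: arXiv:2612.19847.
\bibitem{KK} K. I. Kugel and D. I. Khomskii: Sov. Phys. JETP \textbf{37} (1973) 725.
\bibitem{Yang} L. Hulth\'en: Ark. Mat. Astron. Fys. \textbf{26A} (1938) No.~11; C. N. Yang and C. P. Yang: Phys. Rev. \textbf{150} (1966) 321, 327. The result used is that the largest eigenvalue of $\sum_bQ_b$, divided by the length, tends to $\ln2$.
\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof: Phys. Rev. A \textbf{16} (1977) 1782.
\bibitem{Shearer} J. B. Shearer: Combinatorica \textbf{5} (1985) 241.
\bibitem{Lieb} E. H. Lieb: Commun. Math. Phys. \textbf{31} (1973) 327. The result used is that, in the coherent-state resolution of the identity for spin $S$, the spin operator is represented by $S+1$ times the unit vector.
\end{thebibliography}

\end{document}
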